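\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{epigraph}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\newtheorem{corollary}{Corollary}[proposition]
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Lo}{\mathcal{L}}

\begin{document}

\title{Full Disclosure to a Rationally Inattentive Agent\\ with Any Number of Senders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Several senders compete to be chosen by a receiver who visits them in sequence and pays a quadratic attention cost for what she learns. Jain and Whitmeyer showed that two senders disclose fully in equilibrium when attention is costly and the prior is intermediate. We study three or more senders and find that this equilibrium disappears throughout their parameter range. Full disclosure returns at high priors, above an explicit threshold, for every positive attention cost. When the cost parameter is at least $3/4$, the threshold is necessary and sufficient for every number of senders. For smaller costs it is sufficient, and it is necessary unless the receiver's own problem is degenerate.
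\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} D82; D83

\epigraph{Two's company, three's a crowd.}{Proverb}

\section{Introduction}

A buyer with limited attention seldom faces exactly two sellers. A hospital choosing a diagnostic device, for instance, may have a dozen suppliers. Each supplier decides what evidence to make available. The hospital goes through the dossiers one at a time, decides how closely to read each, and stops when it is satisfied. Will the suppliers let it learn whatever it likes?

\citet{JW} answer this question for two senders. Each has high quality with probability $\mu$, and the receiver pays $k$ times the variance of the posterior that she generates. For $k>1/2$, full information is an equilibrium if and only if $\frac1{4k}\le\mu\le1-\frac1{4k}$. In that range she needs to learn about only one sender, and either will do. A sender who withholds information merely sends her to his rival.

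One might expect further rivals to reinforce this effect. We show that they destroy it: with $n\ge3$ senders, full information is not an equilibrium anywhere in that range. It is instead an equilibrium when the prior is at least an explicit threshold $\mu_n(k)$. For $k=1$, two senders disclose fully exactly when $\mu\in[0.25,0.75]$. Three do so exactly when $\mu$ is at least about $0.986$, four when it is at least about $0.962$, and the threshold falls to $0.84$ as the market grows.

The reason is that with three or more senders the receiver can no longer do without any one sender's information. She examines the first sender lightly and, unless he impresses her, holds him in reserve. She then moves through the others, and is more willing to accept each than the one before. A sender who does not know his position can therefore dilute just the evidence that would be read if he came last. This deviation is unprofitable only when the prior is high. Most of our work goes into showing that, under the threshold condition, no other deviation pays either.

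Existence above the threshold holds for all $n\ge3$ and $k>0$. Nonexistence below it holds without qualification for $k\ge3/4$. For smaller $k$ we prove it whenever the receiver's problem is nondegenerate, and we verify nondegeneracy in a large region. Proposition \ref{main} gives the exact scope.

\subsection{Related Literature}

The model, and the receiver's optimal garbling against a fixed alternative, come from \citet{JW}. The formulation of inattention as costly learning from a garbling is that of \citet{LMW} and \citet{Wei}, within the persuasion framework of \citet{KG}. Wei shows that a lone sender gains by limiting how favorable the receiver's posterior can be. Our profitable deviations adapt this idea so that it operates only at chosen positions in the search order. To verify her responses to them we use price functions as in \citet{DM}.

Other papers allow many senders but no attention costs. \citet{AK} find that disclosure increases with the number of senders and becomes full in the limit. \citet{AW} add a fixed cost per visit. With publicly posted experiments, they obtain full information if and only if $\mu\ge1-n^{-1/(n-1)}$, because senders compete to be visited early. With hidden experiments they obtain no useful disclosure. Experiments are hidden here, so our threshold has a different source.

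The receiver's problem is a search problem in the tradition of \citet{Weitzman}, with the option to choose without inspecting studied by \citet{Doval}. \citet{JW2} solve a stationary version with quadratic costs and infinitely many firms. With finitely many senders recall matters, and it drives our results.

Section \ref{model} sets out the model and Section \ref{two} recalls the case of two senders. Section \ref{many} contains the results, and Section \ref{conclusion} concludes. Proofs are in the Appendix.

\section{Baseline Model}\label{model}

There are $n$ senders and a receiver, $R$. Qualities are independent, and each equals $1$ with probability $\mu\in(0,1)$ and $0$ otherwise. $R$ must select one sender. She earns his quality less her attention costs. Each sender maximizes his probability of being selected.

\subsection{Timing and Strategies}

The senders simultaneously choose experiments about their own qualities, that is, distributions of posteriors with mean $\mu$. $R$ then visits them in an order of her choosing, each at most once. On a visit she sees the sender's experiment, chooses a garbling (mean preserving contraction) of it, and observes a draw from the garbling. She may stop at any time and select any sender, visited or not.

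In an equilibrium the senders use pure strategies and best respond. $R$, who may randomize, acts optimally at every history and keeps her equilibrium conjecture about unvisited senders. A \emph{full information equilibrium} is one in which every experiment is fully revealing. It gives $R$ her first best payoff.

We number visits backward: visit $n$ is the first and visit $1$ the last. Stopping is treated as learning nothing at the remaining visits.

\subsection{Attention Costs}

A garbling costs $k>0$ times the variance of the posterior. A change of units simplifies the formulas. Put
\[
M=\frac1{1-\mu},\qquad \theta=\frac1{k(1-\mu)},
\]
and describe a posterior by its \emph{score}, which is $M$ times the probability of low quality. Scores lie in $[0,M]$ and have mean $1$. Lower is better, and $0$ is conclusive good news. Up to an affine transformation of payoffs, $R$ minimizes her \emph{loss}: $\theta$ times the score of the selected sender, plus the variances of the scores she generates.

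Suppose that all senders offer full information. The state at visit $m$ is $(m,z)$, where $z$ is the score of the \emph{incumbent}, the best sender seen so far. The initial state is $(n,M)$. The minimal loss satisfies $\ell_0(z)=\theta z$ and
\[
\ell_m(z)=\min_q\Ex_qG(X)-1,\qquad G(x)=\Lambda(x)+x^2,\qquad\Lambda(x)=\ell_{m-1}(\min\{x,z\}),
\]
where $q$ ranges over distributions on $[0,M]$ with mean $1$.

Let $\tau$ be the line supporting the convex envelope of $G$ at $1$, let $\sigma$ be its slope, and let $K=\{G=\tau\}$ be the set of \emph{contact points}. A garbling is optimal exactly when it is supported on $K$. We write $\{x,y\}$ for the distribution with mean $1$ on two points $x<1<y$.

\section{Benchmark: Two Senders}\label{two}

\begin{proposition}[\citealp{JW}, Proposition 4.3]\label{duo}
Let $n=2$ and $k>\frac12$. A full information equilibrium exists if and only if $\mu\in[\frac1{4k},1-\frac1{4k}]$.
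\end{proposition}

Their proposition also asserts nonexistence for all $k\le\frac12$. That assertion needs an exception.

\begin{claim}\label{half}
Let $n=2$ and $\mu=\frac12$. A full information equilibrium exists for every $k\le\frac12$.
\end{claim}

In both results, $R$ loses nothing by ignoring the first sender, and all her optimal responses give him the same payoff. The equilibria below do not rest on such indifference.

\section{Equilibrium Analysis with Three or More Senders}\label{many}

Fix $n\ge3$. For a parameter $E\ge2$, define
\begin{equation}\label{seq}
e_1=\frac{1+E^2}2,\qquad e_{m+1}=\sqrt{2e_m-1},\qquad
f=\Big(e_n^2-\frac{e_1^2}{e_1e_2\cdots e_{n-1}}\Big)^{1/2}.
\end{equation}
Note that $e_2=E$. The ratios $f/E$ and $f/e_1$ decrease strictly to zero as $E$ grows (Lemma \ref{seqlem}). Take the smallest $E$ at which
\begin{equation}\label{cond}
f\le E/2\qquad\text{and}\qquad f\le ke_1,
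\end{equation}
and at that value set
\[
\mu_n(k)=1-\frac f{ke_1^2}.
\]

Call the parameters \emph{regular} if, under full information, two conditions hold at every visit on the path of play. First, $R$'s optimal garbling is unique. Second, if $k<\frac12$ and that garbling is $\{0,M\}$, then $\sigma>2M$. The second condition says that when she learns a quality perfectly, the upper bound on scores binds strictly.

\begin{proposition}[Full information equilibrium]\label{main}
Let $n\ge3$ and $k>0$.
\begin{enumerate}
\item If $\mu\ge\mu_n(k)$, a full information equilibrium exists.
\item If $\mu<\mu_n(k)$, none exists, provided that at least one of the following holds:
\begin{enumerate}
\item $k\ge\frac12$ and $\mu\ge\frac1{4k}$;
\item $2k(1-\mu)\ge1$;
\item $\mu\ge\frac12$, and $k$ lies outside a finite subset of $(0,\frac12)$ that depends on $n$ and $\mu$;
\item the parameters are regular.
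\end{enumerate}
\end{enumerate}
In particular, for $k\ge\frac34$ a full information equilibrium exists if and only if $\mu\ge\mu_n(k)$.
\end{proposition}

The last sentence follows because (a) and (b) cover all priors when $k\ge\frac34$.

For $k\ge\frac25$ the first inequality in \eqref{cond} implies the second, so $\mu_n(k)=1-c_n/k$ for a constant $c_n$. These constants increase to $4/25$ (Lemma \ref{seqlem}). Their approximate values are
\[
c_3=0.0136,\qquad c_4=0.0380,\qquad c_5=0.0562,\qquad c_6=0.0697.
\]
Since $4/25<1/4$, part 2(a) gives the first corollary. The second follows from part 1 and Lemma \ref{seqlem}.

\begin{corollary}
If $k>\frac12$ and $\mu\in[\frac1{4k},1-\frac1{4k}]$, full information is an equilibrium with two senders and with no larger number.
\end{corollary}

\begin{corollary}
For every $k>0$, $\mu_n(k)\to1-\min\{k,\frac4{25k}\}$ as $n\to\infty$. At any prior above this limit, full information is an equilibrium for all large $n$.
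\end{corollary}

\subsection{The Receiver's Best Response}

\begin{lemma}[Optimal garblings]\label{plan}
Let $n\ge3$, $\theta\ge2$ and $M\ge\min\{2,1+\theta/4\}$. Under full information, $R$'s optimal garbling is unique and binary at each visit until she stops. A favorable draw leads her to select the current sender. After an unfavorable first draw she holds the first sender in reserve, and she selects him if all later draws are unfavorable.

If $\mu\ge\mu_n(k)$, her garblings are $\{0,f\}$ at the first visit and $\{0,e_m\}$ at visit $m<n$, where $E$ solves $e_1^2/f=\theta$.
\end{lemma}

This explains \eqref{seq}. At visit $m<n$ she finds conclusive good news with probability $p_m=1-1/e_m$, and $p_1>p_2>\cdots$. The condition $f\le ke_1$ says that $e_1\le M$, so that the last garbling is feasible.

\subsection{The Senders' Deviations}

A sender can offer conclusive good news with probability only $p_2$ and slightly dilute the rest of his good news. This changes nothing unless he is visited last. In that event $R$ pools the two kinds of good news, and a small dilution raises his chance of selection when $e_2<2f$. This gives the first condition in \eqref{cond}.

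Sufficiency is harder. A deviator can restrict learning at many visits, and he can try to replace the first sender as the reserve. Some deviations do gain at the last two visits. We show that none gains at an earlier visit. We then bound the late gains by the amount of good news withheld, and show that withholding this amount costs at least as much at the preceding visits.

\section{Conclusion}\label{conclusion}

The disclosure equilibrium of \citet{JW} is particular to two senders. With three or more, full information is sustained by the receiver's demand for conclusive good news, which requires a high prior. For $k\ge\frac34$, Propositions \ref{duo} and \ref{main} settle the question for every prior and every number of senders.

We have not settled it at irregular parameters below the threshold that fall outside 2(a) and 2(b). For each $\mu\ge\frac12$ these amount to finitely many values of $k$. The others have $\mu<\min\{\frac12,\frac1{4k}\}$ and $2k(1-\mu)<1$, and we do not prove that they form a null set. Claim \ref{half} shows that, at least with two senders, exact ties can support additional equilibria.

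\begin{thebibliography}{99}
\bibitem[Au and Kawai(2020)]{AK} Au, P.~H. and K. Kawai (2020). Competitive information disclosure by multiple senders. \emph{Games and Economic Behavior} 119, 56--78.
\bibitem[Au and Whitmeyer(2023)]{AW} Au, P.~H. and M. Whitmeyer (2023). Attraction versus persuasion: Information provision in search markets. \emph{Journal of Political Economy} 131.
\bibitem[Doval(2018)]{Doval} Doval, L. (2018). Whether or not to open Pandora's box. \emph{Journal of Economic Theory} 175.
\bibitem[Dworczak and Martini(2019)]{DM} Dworczak, P. and G. Martini (2019). The simple economics of optimal persuasion. \emph{Journal of Political Economy} 127.
\bibitem[Jain and Whitmeyer(2019)]{JW} Jain, V. and M. Whitmeyer (2019). Competing to persuade a rationally inattentive agent. arXiv:1907.09255.
\bibitem[Jain and Whitmeyer(2021)]{JW2} Jain, V. and M. Whitmeyer (2021). Search and competition with flexible investigations. arXiv:2104.13159.
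\bibitem[Kamenica and Gentzkow(2011)]{KG} Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.
\bibitem[Lipnowski et~al.(2020)]{LMW} Lipnowski, E., L. Mathevet and D. Wei (2020). Attention management. \emph{American Economic Review: Insights} 2.
\bibitem[Wei(2021)]{Wei} Wei, D. (2021). Persuasion under costly learning. \emph{Journal of Mathematical Economics} 94.
\bibitem[Weitzman(1979)]{Weitzman} Weitzman, M.~L. (1979). Optimal search for the best alternative. \emph{Econometrica} 47.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Preliminaries}

\textbf{Tangents.} The loss from a fixed continuation plan is affine in the score $x$ of the sender just visited. Its slope is $\theta$ times the probability that he is selected. Hence $\Lambda$ is concave and nondecreasing. If $\omega(x)$ is that probability under an optimal continuation, then $\theta\omega(x)$ is a supergradient of $\Lambda$. Put
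\[
\rho=1-\omega,\qquad I(x)=\Lambda(x)-\theta x\omega(x),\qquad\tau_x(s)=I(x)+\theta\omega(x)s+2xs-x^2 .
\]
Then $G(s)\le\tau_x(s)+(s-x)^2$, with equality at $x$. So $G$ is differentiable at interior contact points, and
\begin{equation}\label{foc}
\theta\omega(x)+2x=\sigma\ \text{ on }K\cap(0,M),\qquad\sigma\le\theta\ \text{ if }0\in K,\qquad\sigma\ge2M\ \text{ if }M\in K.
\end{equation}
In particular, contact points $x\le1\le y$ satisfy
\begin{equation}\label{width}
2\le2y\le\sigma\le\theta+2x .
\end{equation}

\textbf{Reduction to $\theta\ge2$.} If $\theta<2$, then by \eqref{width} $R$ never uses scores below $1-\theta/2$ at a fully informative sender. On $[1-\theta/2,M]$, the substitution $x\mapsto1+2(x-1)/\theta$ turns her loss into an increasing affine function of the loss with $\theta=2$ and another value of $M$. Every deviation in the new game is available in the original one. So nonexistence for $\theta=2$ and all $M$ implies nonexistence for $\theta<2$. From now on $\theta\ge2$.

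\medskip
\textbf{The one-step rule.} Let $T(\ell)=\min_q\Ex_q[\min\{\theta X,\ell\}+X^2]-1$. This is the loss when $R$ either accepts the current sender or takes an outside loss $\ell$. For $\ell\le1$ she learns nothing and $T(\ell)=\ell$. For $\ell>1$, put $\bar D=\min\{M,\theta/2\}$. The common supporting line of the two parabolas gives her unique optimal garbling $\{x,y\}$, as in \citet[Lemma A.1]{JW}:
\[
\begin{array}{lll}
\text{confirmation}&\{0,\sqrt\ell\}&\text{if }\ell\le\bar D^2,\\
\text{interior}&\{\ell/\theta-\theta/4,\ \ell/\theta+\theta/4\}&\text{if }\bar D^2\le\ell\le\theta M-\bar D^2,\ \theta\le2M,\\
\text{perfect}&\{0,M\}&\text{if }\bar D^2<\ell\le\theta M-\bar D^2,\ \theta>2M,\\
\text{elimination}&\{M-\sqrt{\theta M-\ell},\ M\}&\text{if }\ell>\theta M-\bar D^2 .
\end{array}
\]
If the formula gives $x\ge1$, she accepts without learning and $T(\ell)=\theta$. Call the first two types \emph{free}. The last two have $\sigma>2M$.

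Write $D=y-x$ and let $p=(y-1)/D$ be the acceptance probability. The function $T$ is concave and $C^1$, with $T'=1-p$. Direct calculation gives the following.
\begin{itemize}
\item For free types, $T(\ell)=\ell-(y-1)^2$, $dy/d\ell=1/(2D)$ and $|T''|\le1/(2D^2)$. The exact value of $|T''|$ is $1/(2y^3)$ for confirmation and $2/\theta^2$ for interior.
\item For interior and elimination, $T(\ell)=\theta-(1-x)^2$. For elimination, $|T''|=p/(2D^2)$.
\item For all types, the loss $J=T(\ell)-(1-p)\ell$ incurred at the visit satisfies
\begin{equation}\label{J}
J/p=y+x(\theta-1-D)\ge y>1 .
\end{equation}
\end{itemize}
The hypothesis $M\ge\min\{2,1+\theta/4\}$ of Lemma \ref{plan} implies
\begin{equation}\label{noelim}
\theta M-\bar D^2\ge\theta,
\end{equation}
so that elimination does not occur for $\ell\le\theta$. It also implies $M\ge2$ when $\theta>2M$.

By induction, $\ell_j(z)=\theta z$ for $z\le1/\theta$. For $z>1/\theta$ and $j\ge1$ we have $\ell_j(z)\le T(\theta z)<\theta z$. The value $\ell_{j+1}(z)$ depends on $z$ only through $\ell_j(z)$, and $\ell_1$ is constant near $M$. So every $\ell_j$ with $j\ge1$ is constant near $M$. Wherever $R$ learns, therefore, $\omega(0)=1$ and $\omega(M)=0$. Put $V_j=\ell_j(M)$.

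\medskip
\textbf{Live and fresh states.} At an interior contact point $\Lambda$ is differentiable, so all optimal continuations select that sender with the same probability. The same must then hold for the incumbent at later states on the path. Call a contact point, or a state on the path, \emph{live} if this probability is positive. Call the other states \emph{fresh}. A fresh state has the same optimal garblings as $(m,M)$. Contact points below $1$ are live, by \eqref{foc} and \eqref{width}.

At a live state $(m,z)$ the optimal garbling is unique. Either $R$ learns nothing, or $K$ has exactly two points $x<z<y$. This is clear for $z=0$. For $z>0$, $G$ has a concave kink at $z$ and is strictly convex beyond it. So $K$ has exactly one point $y\ge z$, and $y>z$. The incumbent can be selected only after $y$, so all optimal garblings give $y$ the same mass. If she learns, this leaves room for only one other contact point.

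\medskip
The \emph{reserve plan} for a score $x$ and $j$ remaining visits holds that sender in reserve and applies the one-step rule at each visit. Its loss is $T^j(\theta x)$.

\begin{lemma}\label{low}
Let $x\in(1/\theta,1]$ be a contact point at which the reserve plan with $j\ge1$ visits is an optimal continuation. Suppose that its visits are all free, or that $M\ge\min\{2,1+\theta/4\}$. Then $j=1$, the remaining visit is perfect or has $D=\theta/2$, and $K$ also contains a point of $[0,1/\theta]$.
\end{lemma}

\begin{proof}
Let $L_j=T^j(\theta x)$, and let $Q_j$ be the probability that the reserve is selected. Put $\rho_j=1-Q_j$, $I_j=L_j-\theta xQ_j$ and
\[
H(\rho)=\min_{s\ge0}\{\theta\rho s+(s-x)^2\}\le1 .
\]
The minimizer is $s=(x-\theta\rho/2)^+$. Since $\tau_x(s)\le G(s)\le\theta s+s^2$, we have $I_j\le H(\rho_j)$. Equality puts the minimizer in $K\cap[0,1/\theta]$. It therefore suffices to prove $I_j\ge H(\rho_j)$, strictly except in the stated case. We use
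\begin{equation}\label{IH}
I_j-H(\rho_j)=\theta^2\rho_j^2/4-(\theta x-L_j)\qquad\text{when }x\ge\theta\rho_j/2 .
\end{equation}
Also $I_{j+1}=(1-p)I_j+J$, where $p$ and $J$ belong to visit $j+1$. By \eqref{J}, $I_j\ge1$ implies $I_{j+1}>1$.

If $\theta x>4$, the last visit is a confirmation or is perfect, and $I_1=\min\{\sqrt{\theta x},M\}-1\ge1$. The inequality is strict for a confirmation, so we are done. Assume $\theta x\le4$. Then all visits are free.

Take $j=1$. Here $\theta x-L_1=D^2\rho_1^2$, so \eqref{IH} settles the case $x\ge\theta\rho_1/2$. This includes every interior visit, for which $x-\theta\rho_1/2=1-\theta/4\ge0$. Otherwise the garbling is $\{0,e\}$ with $e\le2$, and $x^2<\theta x\rho_1/2=e(e-1)/2\le e-1=I_1$.

Now suppose $I_j\ge H(\rho_j)$ with $j\ge1$, and drop the subscript. With $s$ the minimizer for $\rho$,
\[
H(\rho_{j+1})\le(1-p)H(\rho)+p[\theta s+(s-x)^2].
\]
It is enough to show that the bracket is less than $J/p$. For $s=0$ this is \eqref{J}. For $s>0$, \eqref{IH} bounds the bracket by $L-\theta^2\rho Q/2$, while $J/p=L-D^2p$. So we are done if $p<2\rho Q$.

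Suppose finally that $s>0$ and $p\ge2\rho Q$. We have $L_1\le3$, and $L_1\le\theta-\theta^2/16$ if $\theta\le4$. Hence $p\le1-1/\sqrt3<0.43$. Since $\rho\ge\rho_1>p$, we get $Q<\frac12$, and then $Q<p$ and $\rho>0.68$. Using $0\le D-1\le Dp$,
\[
L-1=2D^2p-(D-1)^2\ge D^2p(2-p)\ge2D^2Q\rho(2-p)\ge2D^2Q .
\]
Moreover $2D^2\ge\theta$. This is clear if $D=\theta/2$. For a confirmation, $2D^2=2/(1-p)^2>2/\rho>\theta$, the last step because $s>0$. Thus $I_j\ge1$ and $I_{j+1}>1$.
\end{proof}

For the sequence \eqref{seq}, put $\Pi_j=e_1\cdots e_j$, $\Pi_0=1$ and $I_j=e_{j+1}^2-e_1^2/\Pi_j$. This agrees with the notation above when $\theta x=e_1^2$ and all visits are confirmations. Also $f^2=I_{n-1}$.

\begin{lemma}\label{seqlem}
For $E\ge2$ and $j\ge2$, we have $e_{j+1}<I_{j+1}<I_j<e_{j+1}^2$, and $I_j/E^2$ decreases strictly to $0$. Consequently, $\mu\ge\mu_n(k)$ if and only if for some $E>2$
\begin{equation}\label{region}
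\theta=e_1^2/f,\qquad2f\le E,\qquad e_1\le M .
\end{equation}
Moreover $c_n\uparrow4/25$ and $\mu_n(k)\to1-\min\{k,4/(25k)\}$.
\end{lemma}

\begin{proof}
We have $I_2=\frac32E-1-\frac1{2E}>e_3$ and $I_{j+1}=I_j/e_{j+1}+e_{j+1}-1$. The inequalities follow by induction. Differentiation shows that $I_2/E^2$ decreases. Each $e_{j+1}-1$ is concave in $E$ and vanishes at $E=1$, so $(e_{j+1}-1)/E^2$ decreases for $E\ge2$. The recursion then gives monotonicity for every $j$.

Thus $f/E$ and $f/e_1$ decrease to $0$, and $e_1^2/f$ increases to infinity. Since $f>1$, \eqref{cond} fails at $E=2$. As $M=k\theta$, we obtain \eqref{region}. Finally, $f$ decreases to $1$ as $n$ grows, locally uniformly in $E$, which gives both limits.
\end{proof}

\subsection{Proof of Claim \ref{half}}

Here $M=2$ and $\theta\ge4$. At the first visit, the function $G(x)-(\theta/2+2)x$ is symmetric about $1$, because $T(\theta(2-x))=T(\theta x)+\theta(1-x)$. On $[0,1]$ it equals $(\theta/2-2)x+x^2$ for $\theta x\le1$, and $(1-x)^2$ for $\theta x\ge4$. For $\theta x=v^2\in[1,4]$ it equals $(1-x)^2-(2-v)^2/2$, where $1-x\ge1-v^2/4\ge\frac34(2-v)$.

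Hence the contact points are $0,1,2$, with $\omega=1,\frac12,0$. Every garbling supported on them selects the first sender with probability $\frac12$. Let $R$ use $\{0,2\}$ on the path, so that the second sender is never visited. After any deviation she can still learn nothing, so her response is supported on $K$. No deviation pays. \qed

\subsection{Proof of Lemma \ref{plan}}

\textbf{Step 1: $\ell_j(z)=T^j(\theta z)$ for $z\le1$.} We use induction. At state $(j+1,z)$, $G$ is at most the one-step objective with outside loss $\ell_j(z)$. The two agree outside $(1/\theta,z)$, and everywhere if $j=0$. By Lemma \ref{low}, any contact point in that interval can be replaced by one in $[0,1/\theta]$. So the two minima agree.

\medskip
\textbf{Step 2: consequences.} At $(m,M)$ with $m\ge2$, Step 1 and Lemma \ref{low} give a contact point $x_0\le1/\theta$. For $m\ge3$ it is the only contact point in $[0,1]$, since $G$ is strictly convex on $[0,1/\theta]$.

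At a live state with $m\ge2$, a lower point in $(1/\theta,1)$ would produce a third contact point. So the reserve plan is optimal after every live contact point.

Suppose $x_0>0$. Then $\tau(s)=(\theta+2x_0)s-x_0^2\le\theta+s^2$. Taking $s=M$ and using \eqref{noelim} shows that $y^*=x_0+\theta/2\le M$. Taking $s=y^*$ then gives $\theta x_0+\theta^2/4\le\theta$. In particular, $x_0=0$ whenever $\theta\ge4$.

\medskip
\textbf{Step 3: for $m\ge3$, every contact point $y>1$ at $(m,M)$ is live.} Suppose not, and take the least such $m$. Then $\{x_0,y\}$ is the one-step garbling for $V=V_{m-1}$, and $V_m=T(V)$.

If $m=3$ and $V_2=T(\theta)$, then $V_3=T^2(\theta)=\ell_2(1)$. This makes $1$ a contact point, contrary to Step 2. In every other case, state $(m-1,M)$ has an optimal garbling $\{x',f'\}$ with $x'\le1/\theta$ and $f'>1$ live. We have $y>f'$. Otherwise $R$ could use the sender with score $y$ in place of the one with score $f'$, and $y$ would be live.

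Suppose $x'=0$. Let $(p,J)$ and $(p',J')$ be the acceptance probability and immediate loss of $\{x_0,y\}$ and $\{0,f'\}$. Using these two garblings in reverse order leaves the reserve and the continuation probability unchanged. It lowers the loss by $pp'(J/p-J'/p')\ge pp'(y-f')>0$, a contradiction.

Suppose $x'>0$. Let $c=\theta\omega(f')>0$ and $y^*=x'+\theta/2=f'+c/2\le M$. Then $\{x',y^*\}$ is the interior garbling for the outside loss $\ell^*=\ell_{m-2}(f')+c^2/4$, and $V=T(\ell^*)=\ell^*-(y^*-1)^2$. Let $p^*=2(y^*-1)/\theta$ and $r^*=1-p^*$. Since $dy/d\ell\ge1/\theta$,
\[
y\le y^*-(y^*-1)^2/\theta<y^*-p^*c/4 .
\]
Consider the draw $s=y-r^*c/2\in(0,y)$ at visit $m$. $R$ can hold it in reserve, use $\{x',y^*\}$ next, and then continue as she would after $f'$. This plan has loss $V+r^*c(s-y^*+c/4)$. As $\tau(s)=V+2ys-y^2$,
\[
G(s)-\tau(s)\le r^*c\,(y-y^*+p^*c/4)<0,
\]
again a contradiction.

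\medskip
\textbf{Step 4: there is only one such point at $(n,M)$.} Put $S=T^{n-2}$ and $\tilde G(y)=S(T(\theta y))+y^2$. Then $\tilde G\ge G$, with equality at live contact points. We prove:
\begin{quote}
$(*)$ If $y_2$ is a live contact point, $1<y_1<y_2$ and $\tilde G''(y_1-)\ge0$, then $\tilde G'$ is strictly increasing on $[y_1,y_2]$.
\end{quote}
Two live contact points above $1$ would contradict $(*)$.

Consider first the initial range of $y$ on which the last visit is a confirmation or is perfect. All earlier visits are then of these types, and $T'(\ell)=\max\{\ell^{-1/2},1/M\}$. So $\tilde G'-2y$ is a product of positive, nonincreasing, convex functions. Thus $\tilde G'$ is convex and is not constant on any interval. If $y_1$ lies in this range, $\tilde G'$ increases strictly from $y_1$ to the end of the range.

It remains to prove $\tilde G''>0$ at almost every $y\in[1,y_2]$ for which the last visit is interior or an elimination. Put $\ell=T(\theta y)$, $w=T'(\theta y)$ and $N=\theta^2|S''(\ell)|$. We have $w\le\min\{\frac12,1/\bar D\}$ and $\theta-1\le\ell\le\theta$. If $\theta\le4$, also $\ell\ge\theta-\theta^2/16$. In all cases $\theta/\ell\le\frac43$. We claim that
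\begin{equation}\label{N}
wN<2,\qquad w^2N<2(1-S'(\ell)).
\end{equation}
Write $S_i=T^i$ and $N_i=\theta^2|S_i''(\ell)|$. Then $N_{i+1}=(1-p)N_i+pa_i$, where $a_i=\theta^2|T''|(S_i')^2/p$, and $p$ and $T''$ belong to visit $i+2$. Hence $N\le(1-S')\max_ia_i$.

Suppose visit $2$ is not interior. Perfect visits have $a_i=0$. A confirmation $\{0,e\}$ has $a_i=(\theta S_i')^2/(2e^2(e-1))$. The next value of $i$, with garbling $\{0,e'\}$, multiplies this by $(e'+1)/(2e'^2)<1$. At the least index of a confirmation, concavity gives $S_i'\le e^2/\ell$, and the bounds on $\ell$ give $\frac85\le e\le\bar D$. So $we^2/(e-1)\le\frac{32}{15}$ and $wa_i\le\frac89\cdot\frac{32}{15}<2$. This proves \eqref{N}.

Suppose visit $2$ is interior. Then $\theta\le4$, its acceptance probability $\hat p$ is at least $\frac38$, $N_1=2$, and $a_0\le\frac{16}3$. The function $F(\ell)=\ell-T(\ell)=D^2p^2$ is convex with derivative $p$, so $F(T(\ell))\ge(1-p)F(\ell)$. Iterating gives $S_i'\le4D^2p^2/(\theta\hat p)^2$. For $i\ge1$, therefore,
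\[
a_i\le2pS_i'/\hat p^2\le2(1-\hat p)/\hat p\le10/3 .
\]
So $N\le\frac{10}3$ and $N\le\frac{16}3(1-S')$, which again proves \eqref{N}.

If the last visit is interior, then $2-\tilde G''=w^2N+2S'<2$, as required. If it is an elimination of width $D$, put $U=\theta^2S'/D^2$. Then
\[
2-\tilde G''=w^2N+(1-w)U/2,
\]
so it suffices to prove $U\le4$.

At $y_2$, take $s=y_2+2wD^2/\theta$, which is at most $M=y_2+D^2/\theta$. Since $\ell=\theta-w^2D^2$, concavity gives
\[
S(\ell)+\theta wS'(s-y_2)-(s-y_2)^2=\tau(s)-s^2\le S(\theta)\le S(\ell)+S'w^2D^2 .
\]
This rearranges to $U\le4$. As $y$ falls from $y_2$, $D$ rises, and $d\log U/dD=(2/D)(wN/U-1)$. By \eqref{N} this is negative whenever $U\ge2$. So $U\le4$ throughout, and $(*)$ follows.

\medskip
\textbf{Step 5: the case $\mu\ge\mu_n(k)$.} By \eqref{region}, $\theta>25/4$, $M>2$ and $e_1<\theta/2$. So the first garbling is $\{0,\hat f\}$ for some $\hat f$, and the reserve plan for any $y\in[1,f]$ consists of confirmations.

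Write $I_j(y)$ for the intercept of the reserve plan. For $j\ge2$, Lemma \ref{seqlem} shows that $I_j(y)/y^2$ decreases strictly on $[1,f]$. The same is immediate for $j=1$. Since $I_{n-1}(f)=f^2$ and $I_1(f)=e_1-1>E^2/4$,
\begin{equation}\label{Ibig}
I_{n-1}(y)>y^2\ \text{ on }[1,f),\qquad I_j(y)>y^2\ \text{ on }[1,f]\ \text{ for }1\le j\le n-2 .
\end{equation}
The tangent at $\hat f$ passes through the origin, so $I_{n-1}(\hat f)=\hat f^2$ and $\hat f\ge f$. The derivative of $I_{n-1}(y)-y^2$ is $-y\tilde G''(y)$. Thus $\tilde G''(f-)\ge0$, and $(*)$ rules out $\hat f>f$. \qed

\medskip
We record one more consequence. At a state $(j+1,z)$ with $z\le f$ and $1\le j\le n-2$, \eqref{Ibig} gives $\tau_y(0)>G(0)$ for $y\in[1,z)$. Such points are not contact points. The induction in Step 1 therefore extends, and under \eqref{region}
\begin{equation}\label{off}
\ell_j(z)=T^j(\theta z)\qquad\text{for all }z\le f\text{ and }j\le n-1 .
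\end{equation}

\subsection{Proof of Proposition \ref{main}, Part 1}

Assume \eqref{region}. Then
\begin{equation}\label{theta}
\theta\ge\frac{(1+E^2)^2}{2E}\ge\frac{25}4+\frac{55}8(E-2).
\end{equation}
In particular, $\theta$ is at least each of $3E$, $2e_3^2$, $1+e_3(e_3+1)$ and $\frac72I_2$.

Let $R$ visit in uniformly random order and respond optimally at every history. Let one sender deviate to an experiment with score $Z$, whose realizations we call \emph{signals}. His deviation does not affect the probability of reaching him. At visit $m<n$ that probability is $\Pi_m/(f\Pi_{n-1})$.

Let $P_m$ be his selection probability when he is reached at visit $m<n$, and put $g_m=e_m(P_m-p_m)$. It suffices to show that he gains nothing at visit $n$ and that
\begin{equation}\label{goal}
\sum_{m=1}^{n-1}\Pi_{m-1}g_m\le0 .
\end{equation}

Define $\Phi(t)=\Ex(t-Z)^+$ and $C(t)=\Ex(Z-t)^+=1-t+\Phi(t)$. Let $\Lo(u)$ be the integral of the quantile function of $Z$ over $[0,u]$, and put $b_m=\Lo(p_m)$. The function $\Lo$ is convex and nondecreasing, with $\Lo(0)=0$ and $\Lo(1)=1$. Also $\Phi(t)\ge ut-\Lo(u)$.

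Represent $R$'s response at a visit by a score $X$ with $X=\Ex[Z\mid X]$. For $m\ge2$, call a score $x$ \emph{accepted} if $x\le1/\theta$, \emph{kept} if $1/\theta<x\le f$, and \emph{rejected} if $x>f$. By \eqref{off}, a kept score has
\[
\omega(x)=\frac1{v_1\cdots v_{m-1}},\qquad v_1=\sqrt{\theta x},\quad v_{i+1}=\sqrt{2v_i-1}.
\]
This is convex and decreasing in $x$. We use the formula at $x=f$ too, which can only overstate $P_m$. Put $B_m=\Ex[X\omega(X)]$.

\medskip
\textbf{Optimality conditions.} Outside a null set, every realization $(s,x)$ of $(Z,X)$ and every realization $z$ of $X$ satisfy
\begin{equation}\label{F}
\text{(i) }\tau_x(s)\le\tau_z(s),\qquad\text{(ii) }\tau_x\le G\text{ between }x\text{ and }s,\qquad\text{(iii) }G(x)\le\tau_z(x).
\end{equation}
For (i), move a fraction $\varepsilon$ of the signals near $(s,x)$ to the scores near $z$, in proportion to their masses. For (ii), remove from the scores near $x$ a small mixture of a proportional sample and of signals near $s$, and give this mixture its own score. In both cases the existing scores move by $O(\varepsilon)$. Since $G(x')\le\tau_x(x')+(x'-x)^2$, a violation would lower the loss to first order. Averaging (i) over $s$ given $x$ yields (iii).

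\subsubsection*{Visits before the last two}

\begin{lemma}\label{alg}
Let $e>1$, $a\in(0,1]$ and $\kappa\ge0$. Suppose that
\[
\Theta\ge2e^2+2\kappa e(e-1),\qquad(\Theta-a)(e-1)\ge(e+\kappa)(e^2-a).
\]
If $0\le x<1<y$, $\omega\in[0,1]$ and $(y-x)^2\le e^2-a(1-\omega)-\Theta\omega x$, then
\[
(e+\kappa x)\,\omega\,\frac{y-1}{y-x}\le e-1 .
\]
\end{lemma}

\begin{proof}
Put $h^2=e^2-a$, $Y=y-x$ and $A=1-(1-x)/Y$. The hypothesis reads $\omega(\Theta x-a)\le h^2-Y^2$. Let $\bar P=(e-1)/(e+\kappa x)$ and $Y_1(x)=(1-x)/(1-\bar P)$. Since $Y_1\ge e-(e+\kappa(e-1))x$ and $Y_1^2\ge2eY_1-e^2$, the first condition gives $h^2-Y_1^2\le\Theta x-a$.

Suppose $\omega A>\bar P$. Then $Y>Y_1$, so $\omega(\Theta x-a)<\Theta x-a$. Hence $\Theta x>a$ and $Y<h$. Let $F(x,Y)=(1-(1-x)/Y)(h^2-Y^2)$. We obtain
\[
F(x,Y_1)\le\bar P(\Theta x-a)<F(x,Y).
\]
As $F$ is strictly concave in $Y$, its maximizer $Y^*(x)$ on $(0,h]$ exceeds $Y_1(x)$. But $Y^*(0)\le h<e=Y_1(0)$. So $Y^*(x_1)=Y_1(x_1)$ for some $x_1\in(0,x)$.

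The function $F^*(s)=\sup_YF(s,Y)$ is nonnegative, nondecreasing and convex. Therefore $(e+\kappa s)F^*(s)-(e-1)(\Theta s-a)$ is convex. It is nonpositive at $x_1$, nonpositive at $1$ by the second condition, and positive at $x$. This is impossible.
\end{proof}

\begin{lemma}\label{early}
The deviator gains nothing at any visit $m\ge3$, including $m=n$.
\end{lemma}

\begin{proof}
At visit $n$ we have $X\le f$. Otherwise $R$ could merge a little of $\{X>f\}$ with a little of $\{X<1\}$ to produce the score $f$, which strictly lowers $\Ex[G-\tau]$.

The law of $X$ is a mixture of laws $\{x,y\}$ satisfying \eqref{F}(iii) and the point mass at $1$. It is enough to treat each component. Concavity and $\Lambda(1/\theta)=1$ give $I(x)\ge\rho(x)$.

If $y$ is rejected, (iii) gives $(y-x)^2\le e_m^2-\rho(x)-\theta\omega(x)x$. Apply Lemma \ref{alg} with $(e,a,\kappa,\Theta)=(e_m,1,0,\theta)$, which \eqref{theta} permits. The selection probability is at most $p_m$.

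If $y$ is kept, write $\rho=\rho(y)$, $e=\sqrt{I(y)}$ and $\tilde\omega=1-\rho(x)/\rho$. Then (iii) gives
\[
(y-x)^2\le e^2-\rho(1-\tilde\omega)-\theta\rho\tilde\omega x .
\]
We check the conditions of Lemma \ref{alg} for $(a,\kappa,\Theta)=(\rho,0,\theta\rho)$. First, $e^2\le\rho\Lambda(y)\le\rho e_3^2\le\theta\rho/2$. The second condition is
\[
\theta\rho\ge e^2+e+1+\omega(y)/(e-1).
\]
Since $\theta y\ge25/4$, we have $\omega(y)\le\frac15$, and Lemma \ref{seqlem} gives $e>1$ and $\theta\omega(y)\le\Lambda(y)-e^2\le e^4-e^2$. If $e\le\frac43$, the right side is therefore at most $e^2+e+1+e^2(e+1)/\theta<5\le\theta\rho$. If $e\ge\frac43$, it is at most $e^2+e+1.6\le2.65e^2$, while $\theta\rho\ge\frac45\cdot\frac72I_2\ge2.8e^2$.

The lemma shows that the deviator is \emph{not} selected with probability at least $\rho(y)/\sqrt{I(y)}$. This also holds for the point mass, with $y=1$. The bound is nonincreasing on $[1,f]$, because $I'=\theta y\rho'$ and $2I\le\theta\rho$.

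At $y=f$ and $m=n$, the bound equals $\rho(f)/f$, its value on the path. At $y=f$ and $m<n$, we have $I(f)=e_m^2-e_1^2\omega(f)\le e_m^2\rho(f)^2$, since $e_1^2\ge2e_m^2$. So the bound is at least $1/e_m$.
\end{proof}

\begin{lemma}\label{loss}
In each row of the table below, if $m<n$ then $g_m\le-\frac\kappa{1+\kappa}b_m$.
\end{lemma}

\begin{center}\small
\begin{tabular}{ccc|ccc|ccc}
$E$&$m$&$\kappa$&$\theta/e^2\ge$&$2+2\kappa p\le$&$\frac{1+(e+\kappa)(e+1)}{e^2}\le$&$e/f\ge$&$\omega(f)\le$&$\xi\le$\\[3pt]\hline
$(2,7/3]$&4&$1/3$&2.53&2.28&2.40&1.44&0.116&0.160\\
$(2,7/3]$&5&$3/5$&2.92&2.42&2.85&1.31&0.074&0.160\\
$[7/3,3]$&4&$4/5$&3.14&2.75&2.71&1.24&0.070&0.113\\
$[3,5]$&3&$4/5$&3.33&3.07&2.17&1.20&0.067&0.100
\end{tabular}
\end{center}

\begin{proof}
In the table, $e=e_m$, $p=p_m$ and $\xi=\max_{x\le f}x\omega(x)$. Each entry is a bound that is monotone in $E$, evaluated at an endpoint. We use \eqref{theta}, with $f\le E/2$ in the first three rows and $f<e_4$ in the last.

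For $m\ge4$ we use $\xi\le1/\theta$. This follows from $v_1\le v_2v_3$, which is equivalent to $(v_3-1)^2/2\le\sqrt{v_3^2-1}$ and holds for $v_3\le3$. For $m=3$, $x\omega(x)$ is increasing, so $\xi=f/\Pi_2\le1/(2e_1)$.

We claim that $g_m+\kappa B_m\le0$, and again check each component. If $y$ is rejected, use Lemma \ref{alg} with $a=1$ and $\Theta=\theta$. The middle columns verify its conditions.

Otherwise the component lies in $[0,f]$. There $\omega$ is below the line through $(1/\theta,1)$ and $(f,\omega(f))$. So the probability $r$ of not being selected satisfies
\[
r\ge\rho(f)\frac{1-1/\theta}{f-1/\theta}=\frac{\rho(f)}f\Big(1-\frac{f-1}{e_1^2-1}\Big)\ge0.976\,\frac{\rho(f)}f .
\]
The last step uses $(f-1)/(e_1^2-1)\le2z/(21+40z+26z^2)<0.024$, where $z=E-2$. The last three columns now give $er\ge1+\kappa\xi$, which proves the claim.

Finally, $\Lo(P_m)\le B_m$, and the slope of $\Lo$ below $p_m$ is at most $1/(1-p_m)=e_m$. Hence $b_m\le B_m-g_m\le-(1+1/\kappa)g_m$.
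\end{proof}

\subsubsection*{The last two visits}

Put $\gamma=(-g_2)^+$ and $\lambda=\theta/(2E^2)$. By \eqref{theta},
\begin{equation}\label{lam}
\lambda\ge\frac E4+\frac1{2E}+\frac1{4E^3}\ge\frac{25}{32}.
\end{equation}

\begin{lemma}\label{second}
We have $g_2\le\Lo(\frac14)$, and $g_2\le0$ if $\lambda\ge1$. Further, let $0<\kappa\le\frac12$, or let $0<\kappa\le1$ and $E\ge\frac73$. If
\begin{equation}\label{loc}
\lambda+\kappa/E\ge(1+\kappa)(1-u),
\end{equation}
then $\kappa B_2\le(1+\kappa)\Lo(u)+\gamma$.
\end{lemma}

\begin{proof}
\emph{A cutoff.} We find $t\ge0$ such that accepted signals are at most $t$, all other signals are at least $t$, and
\begin{equation}\label{cut}
\theta t\le\tau_z(t)\qquad\text{for every kept or rejected score }z\text{ that is used.}
\end{equation}
For a kept $z$, write $v=\sqrt{\theta z}\le e_1$. Then $\omega=1/v$, $I=v-1$, and
\begin{equation}\label{above}
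\tau_z(1/\theta)-G(1/\theta)=(v-1)^2\big[1/v-(v+1)^2/\theta^2\big]>0,
\end{equation}
because $\theta>\sqrt2\,e_1^{3/2}>(e_1+1)\sqrt{e_1}$.

By \eqref{F}(iii), the slopes of the tangents are nonincreasing across the scores used. The slope at an accepted score is at least $\theta$. It exceeds the slope $2y$ at a rejected score, since (iii) gives $y\le1+E<\theta/2$. It also exceeds the slope at a kept score. Otherwise the two tangents would coincide, contrary to \eqref{above}.

Let $t_0$ be the essential supremum of the accepted signals, or $0$ if there are none. By \eqref{F}(i), all other signals are at least $t_0$. If accepted signals exist, (i) also gives \eqref{cut} at $t_0$. If no kept score is used, take $t=t_0$.

If a kept score $z$ is used, take $t=\max\{t_0,1/\theta\}$. For rejected $y$, (iii) gives $\tau_y\ge\tau_z$ to the left of $z$. So the tangents at all kept and rejected scores exceed $G$ at $1/\theta$. This gives \eqref{cut} at $1/\theta$, and by (ii) their signals exceed $1/\theta$.

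If $t>1/\theta$, (ii) gives $\theta s\le E^2+s^2$ on $[1/\theta,t]$. This inequality fails at $s=E/2$. In all cases, then, $t<E/2$ and $\theta t\le E^2+tE/2$. Since $\theta\ge3E$,
\begin{equation}\label{tsmall}
t(\lambda+1/E)\le1 .
\end{equation}

\emph{A pointwise bound.} We claim that every kept or rejected score $z$ that is used satisfies
\begin{equation}\label{pt}
(1+\kappa\omega)(z-t)\le\rho E(1-\lambda t).
\end{equation}
If $z$ is rejected, \eqref{cut} gives $(z-t)^2\le E^2-\theta t+t^2\le E^2(1-\lambda t)^2$.

If $z$ is kept and $\lambda z\le1$, then $(z-t)/(1-\lambda t)$ is nonincreasing in $t$. So it suffices to take $t=1/\theta$. The claim becomes $(1+\kappa\omega)(1+\omega)z\le E-1/(2E)$. The left side increases with $z$, so this follows from
\[
(1+\kappa/e_1)(1+1/e_1)\le2-1/E^2 .
\]
That holds at $(\kappa,E)=(\frac12,2)$ and $(1,\frac73)$, and hence for larger $E$ and smaller $\kappa$.

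If $z$ is kept and $\lambda z>1$, then $e_1\ge v>\sqrt2E$, so $E>\frac73$. Condition \eqref{cut} says $(\theta\rho-2z)t+z^2-I\le0$. The left side equals $I(v/2-1)>0$ at $t=z/2$, and $(v-1)^2-z^2>0$ at $t=z$. So $t<z/2$. This gives $\theta t\le I/\rho=v$ and $\lambda t\le e_1/(2E^2)<\frac13$. Since $t/z=2E^2\omega^2\lambda t$,
\[
\frac{z-t}{1-\lambda t}\le\frac E2\Big(\frac32-E^2\omega^2\Big).
\]
Thus \eqref{pt} follows from $\frac72\omega\le\frac12+E^2\omega^2(1+\omega)$. This is trivial for $\omega\le\frac17$. For larger $\omega$ it holds because $E^2(1+\omega)\ge\frac{49}8$.

\emph{Aggregation.} Taking expectations in \eqref{pt} over the kept and rejected scores gives
\[
C(t)+\kappa\big(B_2-P_2t+\Phi(t)\big)\le(1-g_2)(1-\lambda t).
\]
Substitute $\Phi(t)\ge ut-\Lo(u)$ and $P_2=p_2+g_2/E$:
\begin{equation}\label{agg}
\kappa B_2+g_2\big[1-t(\lambda+\kappa/E)\big]\le(1+\kappa)\Lo(u)-t\big[\lambda+\kappa/E-(1+\kappa)(1-u)\big].
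\end{equation}
With \eqref{loc} and \eqref{tsmall}, this gives the bound on $B_2$.

Inequality \eqref{agg} also holds for $\kappa=0$. The response $X$ is optimal among its own garblings, so we may apply it with $Z$ replaced by $X$, in which case $t\le1/\theta$. With $u=0$ it gives $g_2(1-\lambda t)\le t(1-\lambda)$. So $g_2\le0$ if $\lambda\ge1$, and otherwise $g_2\le(1-\lambda)/(\theta-\lambda)\le\frac1{25}$. Hence $\lambda(1-g_2)\ge\frac34$. Returning to $Z$, \eqref{agg} with $\kappa=0$ and $u=\frac14$ gives $g_2\le\Lo(\frac14)$.
\end{proof}

\begin{lemma}\label{last}
If $g_1>0$, there is $s\in[0,\frac{10}{19}]$ with $C(sE)\le(1-g_1)\sqrt{1-2s+\frac49s^2}$.
\end{lemma}

\begin{proof}
At the last visit $R$ pools all signals that lead to the same choice. Let $x$ and $y$ be the scores at which she accepts and rejects. Let $t=sE$ be the essential supremum of the accepted signals, and set $y=t$ if she always accepts. Rejected signals are at least $t$, because $y-x\le e_1<\theta/2$ makes $\tau_x$ steeper than $\tau_y$. With $P=P_1$, \eqref{F} gives
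\begin{equation}\label{one}
(y-t)^2\le\theta(f-t)+(t-x)^2,\qquad\Phi(t)=P(t-x),\qquad C(t)=(1-P)(y-t).
\end{equation}
By \eqref{F}(ii), $\theta(t'-f)\le t'^2$ for $t'\in[x,t]$. This fails at $t'=5E/8$, so $s<\frac58$. As $t/f\ge2s$ and $e_1P>e_1-1$, \eqref{one} implies
\[
C(t)\le(1-g_1)\sqrt{1-2s+\Phi(t)^2/(e_1-1)^2}.
\]
Write $\Phi(t)=s(E-1)+\delta$, so that $C(t)=1-s+\delta$. If $\delta\ge0$, the radicand is at most $1-2s+\frac49(s+\delta)^2\le(1-s+\delta)^2$, which contradicts $g_1>0$. So $\delta<0$ and $\Phi(t)/(e_1-1)\le2s/3$. This proves the inequality in the lemma. Nonnegativity of its radicand gives $s<\frac35$.

It remains to bound $s$ when $s>\frac12$. We have $P(t-x)-(1-P)(y-t)=t-1$. The identity
\[
(Pa-(1-P)b)^2-(2P-1)(a^2-b^2)=((1-P)a-Pb)^2
\]
and \eqref{one} then give $(2P-1)\theta(t-f)\le(t-1)^2$. Hence
\[
e_1(e_1-2)(2s-1)\le(3E/5-1)^2\le e_1(e_1-2)/19 .
\]
With $z=E-2$, the second inequality is $1.96+z(5.76-5.36z+8z^2)+z^4\ge0$, which is true. So $s\le\frac{10}{19}$.
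\end{proof}

\subsubsection*{Adding up}

The condition $I_{n-1}\le E^2/4$ ensures that the visits we need exist. If $n=3$ then $E>5$, since $I_2>E^2/4$ on $[2,5]$. If $n=4$ then $E>3$, since $I_3>2e_3-2>E^2/4$ on $[2,3]$. If $n=5$ then $E>\frac73$, since $I_4>e_4>1.56$.

For any $s\ge0$, the response at visit $2$ gives
\begin{equation}\label{Clow}
C(sE)\ge\Ex[(Z-sE)\rho(X)]\ge1-s-B_2-s\gamma .
\end{equation}
The radical in Lemma \ref{last} is at most $1-s$, so
\begin{equation}\label{g1}
g_1\le(19B_2+10\gamma)/9 .
\end{equation}
We now prove \eqref{goal}. By Lemma \ref{early} we may drop any terms with $m\ge3$.

\emph{Case $E\ge5$.} Here $\lambda>\frac43$. So $g_2=-\gamma$, and \eqref{loc} holds with $\kappa=\frac13$ and $u=0$. Thus $B_2\le3\gamma$ and $g_1\le8\gamma\le-e_1g_2$.

\emph{Case $\frac73\le E<5$.} Let $m=3$ if $E\ge3$ and $m=4$ otherwise, so that $m<n$. Condition \eqref{loc} holds with $\kappa=1$ and $u=p_m$, since $\lambda+1/E\ge\sqrt{3/2}>2/e_4$. Hence $g_1\le\frac{38}9b_m+\frac{29}9\gamma$. Also $e_1\ge\frac{29}9$ and $\Lo(\frac14)\le b_m/(4p_m)$. Therefore
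\[
g_1+e_1g_2\le\Big(\frac{38}9+\frac{e_1}{4p_m}\Big)b_m\le\frac49\Pi_{m-1}b_m\le-\Pi_{m-1}g_m .
\]
The last step is Lemma \ref{loss}. For the middle step, divide the coefficients by $e_1$. The left one decreases in $E$ and the right one increases. They are about $1.93$ and $1.99$ at $(E,m)=(\frac73,4)$, and $1.30$ and $1.33$ at $(3,3)$.

\emph{Case $E<\frac73$.} Here $n\ge6$. Condition \eqref{loc} holds with $\kappa=\frac12$ and $u=p_5$. Indeed, \eqref{lam} gives $\lambda+1/(2E)\ge1+1/(4E^3)$. This exceeds $1.026>1.5/e_5$ for $E\le2.1$, and exceeds $1.019>1.5/e_5$ for $E\ge2.1$. So $B_2\le3b_5+2\gamma$.

Suppose $g_1>0$ and take $s$ from Lemma \ref{last}. By \eqref{Clow}, and because $E/e_4<1.4$,
\[
C(sE)\ge1-s-(2+s)\gamma-3b_5,\qquad C(sE)\ge1-1.4s-b_4 .
\]
Give these bounds weights $\phi=1-(7s-1)^+/4$ and $1-\phi$, and put $\Delta=1-s-0.4s(1-\phi)$. Since $(1-s)(7s-1)\le\frac{25}9s$, we have $\Delta^2\ge1-2s+\frac49s^2$. Lemma \ref{last} then yields
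\[
\Delta g_1\le\phi(2+s)\gamma+3\phi b_5+(1-\phi)b_4 .
\]
On $[0,\frac{10}{19}]$ we have $\phi(2+s)\le2.5\Delta$, $1+2\phi\le5\Delta$ and $1-\phi\le2.1\Delta$. As $b_5\le b_4$, it follows that
\[
g_1\le2.5\gamma+2.9b_5+2.1b_4 .
\]
This is trivially true if $g_1\le0$. Finally, $\Lo(\frac14)\le0.8b_5$, $e_1\ge2.5$, $\Pi_3>8.6$ and $\Pi_4>5.43e_1$. By Lemma \ref{loss},
\[
g_1+e_1g_2\le2.1b_4+(2.9+0.8e_1)b_5\le\tfrac14\Pi_3b_4+\tfrac38\Pi_4b_5\le-\Pi_3g_4-\Pi_4g_5 .
\]
This proves \eqref{goal} in every case. \qed

\subsection{Proof of Proposition \ref{main}, Part 2}

Fix an optimal strategy of $R$ and an experiment. Add up, over senders, the gains from deviating unilaterally to that experiment. The total equals the expected sum, over visits on the path, of the change in the visited sender's selection probability. So it suffices to find an experiment that makes this sum positive.

Write $\Phi_q(t)=\Ex_q(t-X)^+$. Let the \emph{cut} $(t,c)$ be the experiment on the three scores $0,t,M$ with $\Phi(t)=c$. Its garblings are exactly the $q$ with $\Phi_q(t)\le c$.

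\begin{lemma}\label{cutlem}
At some state, suppose that $1\notin K$, and let $x<1<y$ be the contact points nearest to $1$. If $x=0$, assume $\sigma=\theta$. Let $y'\in(1,y)$ and $x<t<x+y'-1$, and put $c=\Phi_{\{x,y'\}}(t)$. Then every optimal response to the cut $(t,c)$ selects the sender with strictly higher probability than $\{x,y\}$ does.
\end{lemma}

\begin{proof}
Let $q$ be an optimal response. The point mass at $1$ satisfies the constraint strictly. Lagrangian duality therefore gives a function
\[
h(s)=a+bs-\nu(t-s)^+\le G(s)-\tau(s),\qquad\nu\ge0,
\]
with equality on the support of $q$. No garbling supported on $K$ is feasible. Hence $\Ex_qh>0$, $\nu>0$ and $\Phi_q(t)=c$.

The function $h$ is concave, is nonpositive at $x$ and $y$, and is nonnegative on the support of $q$. As $q$ has mean $1$, it follows that $h(t)>0$, that $b<0$, and that $q$ is supported on $[x,y]$.

Put $A'=(y'-1)/(y'-x)$. Since $\Phi_q(t)=c$, we have $q(X<t)\ge A'$, and the support of $q$ reaches at least $y'$. So $h(y')\ge0\ge h(x)$, which gives $b\ge-\nu(t-x)/(y'-x)$. Thus $b+\nu A'>0$.

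At a support point $s<M$, the right derivative of $G$ is at least $\sigma+b+\nu\mathbf1_{s<t}$. The selection probability $\pi$ therefore satisfies
\[
\theta\pi+2\ge\sigma+b+\nu A'-q(\{M\})(\sigma+b-2M)>\sigma-q(\{M\})(\sigma-2M).
\]
Now $q$ puts no more mass on $M$ than $\{x,y\}$ does. By \eqref{foc}, the right side is at least the value of $\theta\pi+2$ under $\{x,y\}$.
\end{proof}

We also use the following verification argument of \citet{DM}. Let $\psi\le G$ be concave and piecewise linear with one kink, at $t$. Suppose that it touches $G$ only at two points $x'<1<y'$. Then $\{x',y'\}$ is the unique optimal response to the cut $(t,\Phi_{\{x',y'\}}(t))$. Indeed, every feasible $q$ has $\Ex_qG\ge\Ex_q\psi\ge\Ex_{\{x',y'\}}G$.

\subsubsection*{Condition (d)}

Under regularity, there are finitely many states on the path. At each one where $R$ learns, $K$ consists of two points $x<1<y$, with $D=y-x\le\theta/2$ by \eqref{width}. A deviation has no effect at a state whose garbling remains feasible.

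\emph{Case 1: some visit has $D=\theta/2$.} Then $\sigma=\theta+2x$ at that visit. A binary law with width $D'$ and mass $A'$ on its lower point has
\[
\Phi(t)=\max\{0,\ t-1,\ A'(t-1)+D'A'(1-A')\}.
\]
At $t=x+y-1$, the law $\{x,y\}$ is the unique maximizer of this among laws with $D'\le\theta/2$. Take $t$ slightly lower, and then $y'$ close to $y$. The cut in Lemma \ref{cutlem} leaves every other garbling on the path feasible, and it gains wherever $\{x,y\}$ was used.

Assume from now on that Case 1 does not occur. We need one observation. Suppose that a draw $x<1$ at a visit $m\ge2$ is followed by no visit with $y=M$ and $\sigma>2M$. Then $x\le1/\theta$. For otherwise, take a counterexample with $m$ least. Its continuation is the reserve plan with free visits, and Lemma \ref{low} puts us in Case 1.

\emph{Case 2: some visit has $y=M$ and $\sigma>2M$.} Among all visits with $y=M$, consider those with the least $x$. Any visit following the draw $x$ has a smaller lower point, and hence has $y<M$. By the observation, either $m=1$ or $x\le1/\theta$.

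For $m\ge2$, equality $x=1/\theta$ is impossible. Just to the right of $1/\theta$, the majorant $T(\theta s)+s^2$ of $G$ is concave, and it is tangent to $\tau$ at $1/\theta$. This would put further points in $K$. So in all cases $G(s)=\theta s+s^2$ near $x$. Also $\sigma>2M$ at all these visits. This follows from $D<\theta/2$ if $x>0$, and from regularity if $x=0$.

If $x>0$, fix $t<M$ close to $M$. If $x=0$, fix $t>0$ close to $0$. Every other garbling on the path then has a strictly smaller $\Phi(t)$ than $\{x,M\}$. Take $x'$ slightly above $x$. Let $\psi$ equal $\tau_{x'}$ on $[0,t]$ and be affine on $[t,M]$, with $\psi(M)=G(M)$.

The function $\psi$ is concave, because $\tau_{x'}(M)>G(M)$. It is uniformly close to $\tau$, it lies below $\tau_{x'}$, and its final slope exceeds $2M=G'(M-)$. So $\psi\le G$, with equality only at $x'$ and $M$. The corresponding cut changes $\{x,M\}$ to $\{x',M\}$ and changes nothing else. It is profitable.

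\emph{Case 3: no such visit exists.} Suppose first that $M<\min\{2,1+\theta/4\}$. By the observation, the latest visit at which $R$ learns has outside loss at least $\theta$. It is a confirmation $\{0,e\}$ with $\sqrt\theta\le e<\theta/2$. This gives $e>2>M$, which is impossible.

So Lemma \ref{plan} applies. The last visit is a confirmation $\{0,e_1\}$ with $\sqrt\theta<e_1<\theta/2$ and $e_1\le M$. Hence $\theta>4$, and the first garbling has lower point $0$. The garblings are therefore given by the formulas \eqref{seq}, with $\theta f=e_1^2$ and $f>1$. As \eqref{region} fails, $e_2<2f$.

Consider the law $\{\varepsilon,y'\}$ with mass $p_1$ on $\varepsilon$, so that $y'=e_1-(e_1-1)\varepsilon$. At the last visit, $\tau_\varepsilon$ and $\tau_{y'}$ cross at
\[
t=\frac{e_1^2-y'^2+\varepsilon^2}{\theta-2y'+2\varepsilon}=\frac{2e_1(e_1-1)}{\theta-2e_1}\,\varepsilon+O(\varepsilon^2).
\]
Hence
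\[
\frac{\Phi_{\{\varepsilon,y'\}}(t)}t=p_1\Big(1-\frac\varepsilon t\Big)\longrightarrow1-\frac1{2f}>p_2 .
\]
Every earlier garbling has $\Phi(t)\le p_2t$. Fix a small $\varepsilon$, and then raise $y'$ slightly, keeping $t$ at the crossing point. Use $\psi=\min\{\tau_\varepsilon,\tau_{y'}\}$. The cut leaves the earlier visits unchanged and raises the selection probability at the last visit above $p_1$.

\subsubsection*{Conditions (a) and (c)}

If $\theta<2$, condition (b) holds, so let $\theta\ge2$. Under (a) or (c) we have $M\ge\min\{2,1+\theta/4\}$, and Lemma \ref{plan} gives uniqueness. Regularity can then fail only if $k<\frac12$ and some visit $m<n$ has outside loss exactly $M^2$. This proves the result under (a).

For (c), fix $M\ge2$ and $m$. We show that only finitely many $\theta>2M$ are possible. The first garbling is $\{0,\hat f\}$ with $\hat f^2=I(\hat f)$. If $m\ge2$, the number $\ell=T(\theta\hat f)$ is determined by $M$ and $m$, since visits $2,\dots,m-1$ are perfect.

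If $m=1$ or the last visit is perfect, then $\theta\hat f$ and $I(\hat f)$ are both determined, and hence so is $\theta$. Otherwise the last visit is an elimination. For some $h>0$ we then have $\theta=\ell+h^2$, $D=M-1+h$, $\theta\hat f=\theta M-D^2$, and
\[
\hat f^2=S(\ell)-\theta\hat f\,(h/D)\,S'(\ell).
\]
Here $S(\ell)$ and $S'(\ell)>0$ depend only on $M$, $m$ and $n$. This is a rational equation in $h$. It is not an identity, since as $h\to\infty$ the left side is bounded and the right side is not. So it has finitely many solutions.

\subsubsection*{Condition (b)}

By the reduction, take $\theta=2$. If $M\ge\frac32$, condition (a) applies. So let $M<\frac32$. We allow arbitrary ties, and infinitely many states on the path.

At each state, let $q^0$ be the garbling on the contact points $x\le1\le y$ nearest to $1$. By \eqref{foc} and \eqref{width}, $\sigma=\theta$ whenever $0\in K$. So an optimal garbling $q$ gives a selection probability $\pi$ with
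\begin{equation}\label{pay}
2\pi+2=\sigma-q(\{M\})(\sigma-2M).
\end{equation}
This is largest at $q^0$.

\emph{With positive probability, $x<1$ at some visit.} Since $T(2)<2$, $R$ learns with positive probability. Consider the latest visit at which she does. If $1\in K$ there, the state is fresh and its value is $T(2)$. Hence $V_2=T(2)$. At state $(2,M)$, both $1$ and the lower point $x$ of the elimination garbling for $\ell=2$ are then contact points. Equality of their slopes gives $x=1-p$. But $D^2=2(M-1)=2pD$ and $1-x=(1-p)D$. These force $p=\frac12$ and $M=\frac32$, a contradiction.

\emph{There is $\delta>0$ such that $y\ge1+\delta$ whenever $x<1$.} Fresh states yield only finitely many pairs $(x,y)$, so consider live states.

For $z\in(\frac12,M-\frac12]$, the reserve plan has only free visits. It is optimal, because it is optimal when $M$ is enlarged (Step 1 in the proof of Lemma \ref{plan}). Suppose that such a $z$ became the incumbent. By Lemma \ref{low}, it was drawn at visit $2$, at a state with two contact points below $1$. That state is therefore fresh. Its line $\tau$ agrees on $[\frac12,\frac32]$ with $T(2s)+s^2$ computed with no upper bound on scores. The bound $M<\frac32$ strictly raises $T(2s)$ for all $s\in[1,M]$. So no optimal garbling could use a score of at least $1$, which is absurd.

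Thus $z>M-\frac12$ at every live state where $R$ learns. If $y<M$, the inequality $\tau(s)\le2s+s^2$ at $s=y-1$ gives
\[
2y-1\ge\ell_{m-1}(z)\ge T^{m-1}(2M-1)>1 .
\]
This provides $\delta$.

\emph{The deviation.} Let $\underline x$ be the essential infimum of $x$ over all visits. Fix $t$ with $\underline x<t<\min\{1,\underline x+\delta/2\}$. Let $c^*>0$ be the essential supremum of $\Phi_{q^0}(t)$, and take $c$ slightly below $c^*$. Call a state \emph{affected} if $\Phi_{q^0}(t)>c$. Affected states have positive probability.

At an affected state, define $y'$ by $\Phi_{\{x,y'\}}(t)=c$. Passing from $y$ to $y'$ multiplies the mass on $x$ by a factor in $[c/c^*,1]$, and the mass on $y$ is at least $(1-t)/M$. So $y-y'\to0$ uniformly as $c\uparrow c^*$. We may therefore choose $c$ so that Lemma \ref{cutlem} applies at every affected state.

Offer the experiment on $0,t,M-\eta$ with $\Phi(t)=c$, and let $\eta\downarrow0$. At each state, limit points of $R$'s responses are optimal for the cut $(t,c)$. The proof of Lemma \ref{cutlem} bounds the selection probability through right derivatives of $\Lambda$, which are lower semicontinuous. So the lower limit of the gain is positive at affected states.

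At an unaffected state, limit points are supported on $K$. By \eqref{pay}, they do as well for the sender as $q^0$, except possibly when $M\in K$ and $\sigma>2M$. In that case $\Gamma=G-\tau$ decreases strictly to $0$ on a neighborhood $\mathcal N$ of $M$. Moving any atom of $q^0$ from $M$ to $M-\eta$, and adjusting the masses, gives a feasible garbling. So her response $q_\eta$ satisfies
\[
q_\eta(\mathcal N)\,\Gamma(M-\eta)\le\Ex_{q_\eta}\Gamma\le\big(q^0(\{M\})+o(1)\big)\,\Gamma(M-\eta).
\]
Limit points thus put no more mass on $M$ than $q^0$ does, and the lower limit of the gain is nonnegative.

By Fatou's lemma, the total gain is positive for small $\eta$. \qed

\end{document}
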